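# A short proof that weak mixing suspension flows are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quas and Soo proved that the time-one map of a topologically weak mixing Hölder suspension over an irreducible shift of finite type contains a copy of every non-atomic ergodic automorphism of smaller entropy. Earlier proofs obtain the embedding as a limit of approximate embeddings built on a sequence of towers. We construct it directly from one marker set.

## 1. Introduction

Let $Y\subset V^{\mathbb Z}$ be the shift of finite type given by an irreducible zero-one matrix, with shift $\sigma$. Let $f:Y\to(0,\infty)$ be Hölder continuous. The suspension is
$$M=(Y\times\mathbb R)\big/\big((y,s+f(y))\sim(\sigma y,s)\big),\qquad T^t(y,s)=(y,s+t).$$
It is *topologically weak mixing* if there is no continuous function $F$ from $M$ to the unit circle satisfying $F\circ T^t=e^{2\pi i\xi t}F$ for some $\xi>0$ and all $t$.

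**Theorem** (Quas–Soo [9, Theorem 2])**.** *Suppose the suspension is topologically weak mixing. Let $S$ be an ergodic automorphism of a non-atomic Lebesgue probability space $(X,\mu)$ with $h_\mu(S)<h_{\rm top}(T^1)$. Then there is a measurable injection $\Psi$ from an invariant set of full measure into $M$ such that $\Psi\circ S=T^1\circ\Psi$.*

### Previous proofs

The proof in [9] uses the Jewett–Krieger theorem, the Livšic theorem, Bowen's count of closed orbits, and an infinite hierarchy of Alpern towers. Each stage compresses part of the previous coding into a "crumple zone". The Borel–Cantelli lemma then gives convergence of the approximate embeddings.

Quas and Soo later gave a Baire category argument for systems with specification [10]. It assumes the small boundary property, which these time-one maps can lack.

The strongest results I know are those of Burguet [4] and Chandgotia–Meyerovitch [5]: almost weak specification implies universality, even in the almost Borel sense. They contain the Theorem, once specification is verified for $T^1$, and they apply far more widely. Both proofs again construct approximate embeddings on a sequence of towers and pass to a limit.

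### What is new

The contribution is the proof, which rests on two observations.

1. **Bounded timing error is enough.** Cut a source orbit into words and replace each word by a block of $Y$. If flow time stays within a bounded distance of source time, one $\limsup$ produces an exactly equivariant map.
2. **One cutting suffices to bound the error.** Take the words to have unbounded lengths. A long word leaves room to tune the duration of its block very accurately. We use that block to cancel the error accumulated since the last substantially longer word. The remaining errors are dominated by a geometric series.

Each block is chosen once and never changed. There are no nested towers, crumple zones or approximate embeddings. We use no specification theorem, and none of the theorems of Jewett–Krieger, Alpern, Livšic and Bowen mentioned above. The proof uses only the following textbook facts.

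* **(F1)** An ergodic automorphism of finite entropy has a finite generator [7]. No bound on its size is needed.
* **(F2)** The Birkhoff and Shannon–McMillan–Breiman theorems.
* **(F3)** $h_{\rm top}(T^1)=\sup_\lambda h_\lambda(\sigma)/\int f\,d\lambda$, where $\lambda$ ranges over ergodic measures on $Y$. This is Abramov's formula [1] with the variational principle.

Several ingredients have precedents. Tuning durations by fillers, and enclosing fillers in long brackets, come from [9]. Cross sections with unbounded gaps are used in Slutsky's Borel version [13] of Rudolph's two-step coding theorem [12]. The $\limsup$ is the classical device for showing that a bounded cocycle is a coboundary (compare [6]). Lemma 2 is a variant of standard arguments of Sinai and Livšic (see [8]), and our blocks resemble non-overlapping codes [2].

## 2. Durations of loops

Fix a symbol $o\in V$. A *loop* is a word $w$, possibly empty, such that $wo$ is admissible and begins with $o$. A *letter* is a loop containing $o$ exactly once. Loops can be concatenated freely, and cutting before each $o$ factors any concatenation uniquely into letters. We write $|w|$ for the number of symbols in $w$.

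There are at least two letters, since otherwise $Y$ is a single periodic orbit. Fix distinct letters $a$ and $b$. Let $q=|b|$, and let $\beta$ be the period of the closed flow orbit over $\cdots bbb\cdots$.

The *duration* of the occurrence of $y_i\cdots y_{j-1}$ in $y$ is
$$f_i^j(y)=\sum_{i\le r<j}f(\sigma^ry).$$
Summing the Hölder estimate gives constants $\eta_m\to0$ ($m\ge0$) such that
$$|f_i^j(y)-f_i^j(y')|\le\eta_m\quad\text{whenever $y$ and $y'$ agree on }[i-m,j+m).\tag{1}$$

We first give each loop a nominal duration that does not depend on its surroundings.

**Lemma 1.** *There is a real function $\ell$ on loops, vanishing on the empty loop, such that:*

* (a) *every occurrence of $w$ has duration within $3\eta_0$ of $\ell(w)$;*
* (b) $\ell(wb)=\ell(w)+\beta$;
* (c) *if $v$ ends with $b^{2m}$, then $|\ell(vw)-\ell(v)-\ell(w)|\le9\eta_m$.*

*Proof.* Put
$$\ell_m(w)=f_{-mq}^{|w|+mq}(\cdots bb.wbb\cdots)-2m\beta .$$
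Comparing both tails with $\cdots bbb\cdots$ by (1) gives $|\ell_{m'}(w)-\ell_m(w)|\le2\eta_m$ for $m'\ge m$. So $\ell=\lim\ell_m$ exists. It vanishes on the empty loop. It satisfies (b) because the duration of a distant $b$ tends to $\beta$.

By (1) again, wherever $b^{2m}wb^{2m}$ occurs, its middle part $b^mwb^m$ has duration within $3\eta_m$ of $\ell(w)+2m\beta$. The case $m=0$ is (a). For (c), write $v=v'b^{2m}$, apply this estimate to the three bracketed words in
$$(b^mvwb^m)=(b^mv'b^m)(b^mwb^m),$$
and use $\ell(v)=\ell(v')+2m\beta$. ∎

The next lemma is the only place where the proof uses weak mixing.

**Lemma 2.** *For every $\varepsilon>0$ there is a finite set $Z$ of loops with the following property. For every loop $v$ and every real $t$, there are $z\in Z$ and $n\in\mathbb Z$ with $|\ell(vz)+n\beta-t|\le\varepsilon$.*

*Proof.* It suffices to show that the values of $\ell$ are dense modulo $\beta$. Indeed, we can then take a finite set $Z'$ whose values are $\varepsilon/2$-dense modulo $\beta$, and put $Z=b^{2m}Z'$ with $9\eta_m\le\varepsilon/2$. This works by Lemma 1(b),(c).

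By the same two properties, $\ell(vb^{2m}w)\to\ell(v)+\ell(w)$ modulo $\beta$. So the closure of the set of values in $\mathbb R/\beta\mathbb Z$ is closed under addition. It is therefore the whole circle or a finite subgroup. Suppose it is finite, so that $\ell$ takes values in $c\mathbb Z$ for some $c>0$. We construct an eigenfunction.

For each symbol $s$, fix a word $\gamma_s$ beginning with $s$ such that $\gamma_so$ is admissible. For $y\in Y$, put $y^*=\cdots y_{-2}y_{-1}.\gamma_{y_0}bbb\cdots$ and
$$g(y)=\lim_{m\to\infty}\Big[f_{-m}^{|\gamma_{y_0}|+mq}(y^*)-f_{-m}^0(y)-m\beta\Big].$$
The limit is uniform by (1), so $g$ is continuous.

Suppose the negative coordinates of $y$ read $\cdots bbv$, where $v$ is a word beginning with $o$. Replacing both lower indices $-m$ by $-|v|-mq$ changes the bracket by at most $\eta_m$. Hence
$$g(y)=\ell(v\gamma_{y_0})-\lim_{m\to\infty}\big[f^0_{-|v|-mq}(y)-m\beta\big].$$
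On passing from $(y,v)$ to $(\sigma y,vy_0)$, the last limit increases by $f(y)$. Thus
$$f(y)+g(\sigma y)-g(y)\in c\mathbb Z .$$
Such points $y$ are dense, so this holds on all of $Y$. Then $F(y,s)=e^{2\pi i(s-g(y))/c}$ is a well-defined continuous eigenfunction on $M$, contradicting weak mixing. ∎

## 3. Blocks

By (F1), we may assume that $S$ is the shift on sequences over a finite alphabet. Fix $h$ with $h_\mu(S)<h<h_{\rm top}(T^1)$. Call a nonempty source word $u$ *typical* if its cylinder has measure at least $e^{-h|u|}$.

**Lemma 3.** *There are constants $\delta,C>0$ and loops $\kappa(u)$, one for each typical $u$, such that:*

* (a) *$\kappa(u)$ is not a prefix of $\kappa(u')$ when $u\ne u'$;*
* (b) *every occurrence of $\kappa(u)$ has duration at most $(1-\delta)|u|+C$;*
* (c) *every run of the letter $a$, or of the letter $b$, in $\kappa(u)$ has at most $C$ letters.*

*Proof.* By (F3), choose an ergodic $\lambda$ and numbers $\theta>\int f\,d\lambda$ and $h'$ with $h\theta<h'<h_\lambda(\sigma)$. By (F2), for large $n$ at least $e^{h'n}$ words of length $n$ have an occurrence of duration at most $n\theta$.

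A fraction at least $|V|^{-2}$ of these words share their first and last symbols. Adding a common prefix and suffix of bounded length turns those into loops beginning with $ab$. This gives $d+1$ distinct loops of equal length, with $\log d\ge h'n-O(1)$. By (1), all their occurrences have duration at most $\tau=n\theta+O(1)$. Fix $n$ so large that $\log d>h\tau$.

Use $d$ of these loops as digits and the remaining one as a stop sign. List the typical words in order of length. Let $\kappa(u)$ be the position of $u$ in the list, written in base $d$ and followed by the stop sign. Then (a) holds, and (c) holds because each of the $d+1$ loops contains both $a$ and $b$.

The position of $u$ is at most $|u|e^{h|u|}$. So the duration of $\kappa(u)$ is at most
$$\tau\Big(2+\frac{h|u|+\log|u|}{\log d}\Big).$$
Since $h\tau<\log d$, this gives (b). ∎

For $k\ge1$, let $Z_k$ be given by Lemma 2 with $\varepsilon=2^{-k}$. Choose an even integer $m_k$ with $9\eta_{m_k/2}\le2^{-k}$. By Lemma 3(c), we can take it so large that no loop $b\,\kappa(u)\,z$ with $z\in Z_k$ contains a run of $m_k$ letters $a$ or of $m_k$ letters $b$.

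A *block of level $k$ carrying $u$* is a loop
$$a^{m_k}\,b\,\kappa(u)\,z\,b^n,\qquad z\in Z_k,\quad n\ge m_k .$$

**Lemma 4.**

* (a) *A point of $Y$ can be cut into blocks in at most one way, and a block determines the word it carries.*
* (b) *If a loop $v$ ends with a block of level $k$, then $|\ell(vw)-\ell(v)-\ell(w)|\le2^{-k}$ for every loop $w$.*
* (c) *There are positive integers $N_1<N_2<\cdots$ with the following property. If $u$ is typical, $|u|\ge N_k$, $v$ is a loop and $t\ge\ell(v)+|u|-2$, then some block $w$ of level $k$ carrying $u$ satisfies $|\ell(vw)-t|\le2^{-k}$.*

*Proof.* (a) Read everything as a sequence of letters. A block has the form $a^mvb^n$, where $n\ge m$, and $v$ begins with $b$ and contains neither $a^m$ nor $b^m$.

If two cuttings differ, a block $w=a^mvb^n$ of one has a cut of the other strictly inside it. Take the leftmost such cut in $w$, and let $w'=a^{m'}v'b^{n'}$ be the block ending there. The cut is preceded by $b$ and followed by $a$, so it lies inside $v$. Hence $w'$ contains the initial $a^m$ of $w$, which gives $m\le m'$. Also the final $b^{n'}$ of $w'$ lies in $v$, which gives $n'<m$. This contradicts $n'\ge m'$.

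After its initial run of $a$'s and the next $b$, a block continues with $\kappa(u)$. This determines $u$ by Lemma 3(a).

(b) This follows from Lemma 1(c) and the choice of $m_k$.

(c) Put $v'=v\,a^{m_k}b\,\kappa(u)$. Lemma 2 gives $z\in Z_k$ and $n\in\mathbb Z$ with $|\ell(v'z)+n\beta-t|\le2^{-k}$. By Lemmas 1(a) and 3(b),
$$\ell(v'z)\le\ell(v)+(1-\delta)|u|+C_k,$$
where $C_k$ does not depend on $u$, $v$ or $z$. So $n\beta\ge\delta|u|-C_k-3$, and $n\ge m_k$ once $|u|$ exceeds a bound depending only on $k$. By Lemma 1(b), the block $w=a^{m_k}b\,\kappa(u)\,z\,b^n$ is as required. ∎

## 4. Proof of the Theorem

### Step 1. Cut the source orbit

By the Shannon–McMillan–Breiman theorem, there is $N\ge N_1$ such that
$$G=\{x:\ x_0\cdots x_{n-1}\text{ is typical for all }n\ge N\}$$
has positive measure. Almost every point is non-periodic, and so lies in a cylinder whose return times are all at least $N$. Some such cylinder meets $G$ in a set $B$ of positive measure.

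Since $\mu$ is non-atomic, there are Borel sets $B_n$ of positive measure with $\sum_{n\ge1} n\mu(B_n)<\mu(B)$. Our marker set is
$$A=B\setminus\bigcup_{n\ge1}\ \bigcup_{0\le r<n}S^rB_n ,$$
and it has positive measure. From now on, $x$ lies in the invariant Borel set of points whose orbits visit $A$ and every $B_n$ infinitely often in both time directions. This set has full measure by ergodicity.

Let $\cdots<n_{-1}<n_0\le0<n_1<\cdots$ be the times $n$ with $S^nx\in A$. They cut $x$ into typical words
$$u_j=x_{n_{j-1}}\cdots x_{n_j-1}$$
of length at least $N$. A visit to $B_n$ begins $n$ consecutive times outside $A$, so these lengths are unbounded in both directions.

Let the *level* $k_j$ be the largest $k$ with $N_k\le|u_j|$. The levels are also unbounded in both directions, so we can define
$$p(j)=\max\{i<j:\ k_i>k_j\}.$$

### Step 2. Choose the blocks

We will replace each $u_j$ by a block $w_j$ of level $k_j$ carrying it. For $i\le j$, the timing error is
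$$E(i,j)=\ell(w_{i+1}\cdots w_j)-(n_j-n_i).$$
Thus $E(i,i)=0$. However the blocks are chosen, Lemma 4(b) gives
$$|E(i,j)-E(i,r)-E(r,j)|\le2^{-k_r}\qquad(i\le r\le j).\tag{2}$$
The one requirement on $w_j$ is
$$|E(p(j),j)|\le2^{-k_j}.\tag{3}$$

**Claim.** *Let $i\le j$. Suppose that, for every $r\in(i,j]$, we have $k_r<k_i$ and $w_r$ has been chosen to satisfy (3). Then $|E(i,j)|\le2$.*

*Proof.* Every $r\in(i,j]$ has $p(r)\ge i$. So the chain $j,\ p(j),\ p(p(j)),\dots$ reaches $i$, and the levels along it strictly increase. Split $E(i,j)$ at the members of this chain. Each member $r>i$ contributes at most $2^{-k_r}$ through (2) and at most $2^{-k_r}$ through (3). The total is at most $2\sum_{k\ge1}2^{-k}=2$. ∎

Now choose $w_j$ by induction on $j-p(j)$. If $p(j)<r<j$, then $k_r\le k_j<k_{p(j)}$. So $r-p(r)<j-p(j)$, and $w_r$ has already been chosen. The Claim gives $|E(p(j),j-1)|\le2$. Therefore
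$$v=w_{p(j)+1}\cdots w_{j-1}\qquad\text{and}\qquad t=n_j-n_{p(j)}$$
satisfy $t\ge\ell(v)+|u_j|-2$. By Lemma 4(c), some block of level $k_j$ carrying $u_j$ satisfies (3). Let $w_j$ be the first such block in a fixed enumeration of all loops.

This makes $w_j$ a fixed function of the finite list $(u_{p(j)+1},\dots,u_j)$. In particular, the choice is measurable and does not depend on the position of the origin.

The errors are now bounded. Given $j\ge0$, let $i$ be the largest negative index whose level exceeds all of $k_0,\dots,k_j$. The Claim applies to $E(i,0)$ and to $E(i,j)$, so (2) gives
$$|E(0,j)|\le5\qquad(j\ge0).\tag{4}$$

### Step 3. Define the embedding

Let $y=\cdots w_{-1}w_0.w_1w_2\cdots\in Y$. Let $s_j$ be the time at which the flow orbit of $(y,0)$ reaches the end of $w_j$. By (4) and Lemma 1(a), the sequence $(s_j-n_j)_{j\ge0}$ is bounded. Define
$$s=\limsup_{j\to+\infty}\,(s_j-n_j),\qquad \Psi(x)=T^s(y,0).$$
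This map is measurable. The orbit of $\Psi(x)$ reaches the end of $w_j$ at time $t_j=s_j-s$, and $s$ is the unique translation for which
$$\limsup_{j\to+\infty}\,(t_j-n_j)=0.\tag{5}$$
Condition (5) is unaffected by shifting the index $j$.

*Equivariance.* Up to such a shift of the index, replacing $x$ by $Sx$ leaves every $w_j$ unchanged and lowers every $n_j$ by $1$. By (5), it lowers every $t_j$ by $1$. That is, $\Psi(Sx)=T^1\Psi(x)$.

*Injectivity.* A point of $M$ determines the symbols that its orbit traverses and the times at which it does so. By Lemma 4(a), $\Psi(x)$ therefore determines the sequence of pairs $(u_j,t_j)$, up to a shift of the index. The equations $n_j-n_{j-1}=|u_j|$ determine the $n_j$ up to a common additive constant, and (5) fixes that constant. The words $u_j$ and their positions determine $x$.

This proves the Theorem. ∎

## 5. Two complements

The same construction recovers two further known results. The additional citations in this section are not used above.

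Lemma 2 holds for every $v$, so it remains true if one fixed loop is prefixed to all members of $Z$. We may therefore assume that every member of $Z_k$ contains all admissible words of length $k$. Since the levels are unbounded in both directions, the forward and backward flow orbits of every $\Psi(x)$ are then dense in $M$.

**Full support.** *With this choice, $\Psi_*\mu$ has full support.*

Its support $K$ is compact and $T^1$-invariant, and it contains a point with dense flow orbit. Hence $\bigcup_{0\le t\le1}T^tK=M$. The flow is weak mixing for its fully supported measure of maximal entropy [8, Chapter 6], so $T^1$ has a dense orbit. That orbit lies in one of the closed $T^1$-invariant sets $T^tK$. Thus $K=M$.

**Geodesic flows** ([9, Theorem 1]). *The Theorem also holds for the time-one map of the geodesic flow on a compact surface of negative curvature.*

By Bowen [3] and Ratner [11] (see [8, Chapter 9 and Appendix III]), this flow is the image of a suspension as in the Theorem under a continuous factor map $\pi$. The map $\pi$ is injective on the set of points whose forward and backward orbits are both dense. The suspension has at least the entropy of its factor, so the Theorem applies, and $\pi\circ\Psi$ is the required embedding.
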